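\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{Optimal trade-off between clearance and repetition rate\\ in pulse-by-pulse homodyne detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A homodyne detector that resolves individual pulses loses shot-noise clearance as the repetition rate rises. We determine how much of this loss is unavoidable. For photodiodes of total capacitance $C_D$, read by $M$ amplifiers with voltage noise $e_n$, current noise $i_n$ and input capacitance $C_A$, the smallest noise-charge variance compatible with zero crosstalk between pulses is $e_n i_n C_D\coth[M i_n/(e_n C_A f_{rep})]$, whenever this value is below the thermal charge noise of $C_D$. The minimum is taken over all passive input networks, static or switched, all feedback and all post-processing. At other temperatures we obtain it exactly or within 0.8~dB. With one amplifier, a Chebyshev ladder cut off at half the repetition rate approaches the limit, and has up to 6~dB less noise than the best directly coupled detector with optimal temporal weights. The results are analytical.
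\end{abstract}

\maketitle

Time-multiplexed continuous-variable protocols need one quadrature value for every optical pulse. Electronic noise acts on these values as a loss \cite{Appel2007}, and the overlap of successive electrical responses mixes different pulses \cite{Kumar2012}. Kouadou \textit{et al.} \cite{Kouadou2025} built transimpedance detectors for repetition rates up to 150~MHz, with a shot-noise clearance (SNC) between 7 and 18~dB, and observed that bandwidth is gained at the expense of clearance. Since then, a detector without feedback has reached about 14~dB at 100~MHz \cite{Altilia2026}, and optimized temporal weights have raised the SNC of an 80-MHz detector from 11.3 to 15.0~dB \cite{Yoon2026}.

The available theory treats particular circuits. The noise spectrum of the transimpedance amplifier (TIA) is known \cite{Masalov2017}. For a sensor wired directly to its amplifier, nuclear electronics provides the optimum, namely a finite cusp filter with capacitive matching \cite{Gatti1986,Radeka1988}. Inductive input networks are known to lower the noise of optical receivers \cite{Hullett1981,Park1994}. Closest to our question, Czylwik \cite{Czylwik1993} used Bode--Fano theory \cite{Bode1945,Fano1950} to bound the transimpedance of a static lossless network feeding one transistor, and Price \cite{Price1987} analyzed the amplifier limit for an isolated impulse on a lossless resonant antenna. To our knowledge, the minimum noise per pulse at a given rate has not been determined. Bounds for static networks cannot settle it, since switched networks can evade them \cite{Shlivinski2018}.

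Here we find this minimum in closed form. We construct two detectors that approach it, one static and one switched, and prove that no passive front end does better.

\section{Quadrature measurement on a pulse train}

\subsection{Ideal detection}
Let $T=1/f_{rep}$ be the pulse period and $I_0$ the sum of the two mean photocurrents. With a strong local oscillator, pulse $k$ produces a difference charge $Q_k$ equal to $\sqrt{eI_0T}$ times the measured quadrature, whose vacuum variance is one. Optical losses are included in this quadrature. As in Refs.~\cite{Kumar2012,Yoon2026}, the charge arrives instantaneously on the time scale of the electronics. The task of the circuit is to recover the classical numbers $Q_k$.

\subsection{Real detection}
The charge is deposited on the capacitance $C_D$ of the photodiode pair. It is read by $M$ amplifiers, for which we use the model of Ref.~\cite{Masalov2017}. Each has an input capacitance $C_A$, injects a noise current into its input, and reports its input voltage with an added noise voltage. These noises are independent, Gaussian and white, with one-sided spectral densities $i_n^2$ and $e_n^2$. Later stages add no noise. Resistors are at temperature $\Theta$.

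The amplifier defines an energy and a time,
\begin{equation}
E=\frac{e_ni_n}{2},\qquad \tau=\frac{e_nC_A}{i_n},
\end{equation}
and the problem depends on two dimensionless numbers,
\begin{equation}
x=\frac{MT}{\tau},\qquad \theta=\frac{k_B\Theta}{E}.
\end{equation}
We write $u=\tanh x$.

\subsection{Performance metrics}

\paragraph*{\textbf{Crosstalk}} A readout is \textit{crosstalk-free} if its $k$th output has mean $Q_k$, whatever the values of all the charges. A linear readout of this kind returns $Q_k$ plus Gaussian noise that does not depend on the light. It therefore applies equally to independent squeezed pulses and to entangled or non-Gaussian trains.

\paragraph*{\textbf{Noise charge}} We write the variance of the noise added to pulse $k$ as $EC_D\nu_k$. We consider trains of $N$ pulses recorded during a time $NT+o(N)$, and define
\begin{equation}
\nu=\liminf_{N\to\infty}\frac1N\sum_{k=1}^N\nu_k,\qquad \sigma_{en}^2=EC_D\,\nu .
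\end{equation}

\paragraph*{\textbf{Clearance}} The pulse-by-pulse clearance and the equivalent efficiency \cite{Appel2007} are
\begin{equation}
\mathrm{SNC}=1+\frac{eI_0T}{\sigma_{en}^2},\qquad \eta_{elec}=1-\frac1{\mathrm{SNC}} .
\label{eq:snc}
\end{equation}
Our aim is to minimize $\nu$.

\section{Structure of a pulse-resolving detector}

\subsection{Passive network}
Between the photodiodes and the amplifiers we allow a finite network of capacitors, inductors, resistors, ideal transformers, gyrators and switches. The switches follow a predetermined schedule. We use the standard state-space description of passivity \cite{Willems1972}. The state $z\in\mathbb R^d$ collects capacitor voltages and inductor currents, scaled so that the stored energy, including that of $C_D$ and $C_A$, is $E|z|^2/2$.

The photodiode voltage is $\sqrt{E/C_D}\,a^\T z$, and the input voltage of amplifier $m$ is $\sqrt{E/C_A}\,b_m^\T z$. No capacitor holds more than the total energy, so
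\begin{equation}
|a|\le1,\qquad |b_m|\le1 .
\label{eq:ports}
\end{equation}
With time in units of $\tau$ and $q_k=Q_k/\sqrt{EC_D}$, the state and the records $y_m$ obey
\begin{align}
\dot z&=Az+\sum_kq_k\,a\,\delta(t-t_k)+\sum_mb_m\xi_m+\sqrt{2\theta R}\,\xi_{th},\nonumber\\
y_m&=b_m^\T z+v_m .
\label{eq:model}
\end{align}
Here $A=J-R$, where $J(t)=-J(t)^\T$ describes lossless exchange and $R(t)\ge0$ describes dissipation. Both are bounded and piecewise continuous. The current noises $\xi_m$, the voltage noises $v_m$ and the components of the thermal noise $\xi_{th}$ are independent unit white noises.

The pulses arrive at times $t_k$ spaced by $x/M$, inside a record $(0,t_f)$ with $Mt_f=Nx+o(N)$. The initial state is a centered Gaussian with covariance $\theta_0\openone$. The constant $\theta_0>1$ is arbitrary and drops out of the results.

Equations~\eqref{eq:ports} and \eqref{eq:model} are our definition of a passive front end. The dimension $d$ is arbitrary but does not grow with $N$. We set
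\begin{equation}
B=\sum_mb_mb_m^\T,\qquad D=B+2\theta R,
\end{equation}
so that $\tr B\le M$.

\subsection{Feedback}
Causal feedback adds to Eq.~\eqref{eq:model} a drive that is computed from the records. By superposition, its contribution to the records can be subtracted. The closed-loop and open-loop records thus determine each other and allow the same $\nu_k$. The feedback components themselves remain in the network, with their thermal noise. In particular, the model contains the TIA.

\subsection{Temporal weights}
The records are Gaussian, with a mean linear in the $q_k$ and a fixed covariance. For such a model the Cram\'er--Rao bound is attained by a linear estimator, so it suffices to consider outputs
\begin{equation}
\hat q_k=\int_0^{t_f}\sum_m w_m(t)\,y_m(t)\,dt .
\end{equation}
The weights may extend over the whole record. Define $p(t)$ by
\begin{equation}
-\dot p=A^\T p+\sum_mb_mw_m,\qquad p(t_f)=0 .
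\label{eq:adjoint}
\end{equation}
Integrating the derivative of $p^\T z$ shows that $q_j$ enters $\hat q_k$ with coefficient $a^\T p(t_j)$. The readout is therefore crosstalk-free exactly when
\begin{equation}
a^\T p(t_j)=\delta_{jk}.
\label{eq:zf}
\end{equation}
The same calculation gives its noise,
\begin{equation}
\nu_k=\theta_0|p(0)|^2+\int_0^{t_f}\left(|w|^2+p^\T Dp\right)dt .
\label{eq:cost}
\end{equation}

\subsection{Direct coupling}
We recall the classical optimum \cite{Gatti1986,Radeka1988}, which serves as our benchmark. For a scalar function with $p(0)=1$ and $p(\ell)=0$,
\begin{equation}
\min\int_0^\ell(\dot p^2+p^2)\,dt=\coth\ell ,
\label{eq:cusp}
\end{equation}
and the minimizer is the half cusp $\sinh(\ell-t)/\sinh\ell$.

Suppose that photodiodes and amplifiers share one node, possibly through a transformer, and that no resistor is present. Then $d=1$, $B=\rho$ and $a^2=1-\rho$, where $\rho$ is the amplifiers' share of the capacitance. Rescaling Eq.~\eqref{eq:cusp} and optimizing the transformer gives
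\begin{equation}
\nu_{dir}=\min_{0<\rho<1}\frac{2\coth(\rho T/\tau)}{1-\rho}.
\label{eq:direct}
\end{equation}
Applied to the noise spectrum of a TIA with feedback resistor $R_F$ \cite{Masalov2017}, the same minimization gives
\begin{equation}
\sigma_{TIA}^2=e_n i_tC\coth\frac{i_tT}{e_nC},
\label{eq:tia}
\end{equation}
with $C=C_D+C_A$ and $i_t^2=i_n^2+4k_B\Theta/R_F+e_n^2/R_F^2$. Both expressions already include the best crosstalk-free weights.

\section{Results}

\noindent\textbf{Theorem.} \textit{Let $\nu_{opt}$ be the infimum of $\nu$ over all passive front ends with $M$ amplifiers and all crosstalk-free readouts, and let}
\begin{equation}
\nu_*=\coth x+\min(\coth x,\theta).
\label{eq:main}
\end{equation}
\textit{Then:}
\begin{enumerate}
\item[(a)] \textit{If $\theta u\ge2-u^2$, then $\nu_{opt}=\nu_*=2\coth x$.}
\item[(b)] \textit{If $\theta u+\theta^2u^2\le1+u^2$, then $\nu_{opt}=\nu_*=\coth x+\theta$.}
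\item[(c)] \textit{In all other cases, $\frac56\nu_*\le\nu_{opt}\le\nu_*$.}
\end{enumerate}
\textit{For $M=1$, static $LC$ ladders with one transformer approach $2\coth x$.}
\medskip

Case (a) contains the range $\theta u\ge2$, which is the condition $EC_D\cdot2\coth x\le k_B\Theta C_D$ quoted in the abstract. Case (b) contains the range $\theta u\le1/2$. In case (a), the best possible clearance is
\begin{equation}
\mathrm{SNC}_{max}=1+\frac{eI_0}{e_ni_nC_Df_{rep}}\tanh\frac{Mi_n}{e_nC_Af_{rep}} .
\label{eq:sncmax}
\end{equation}

The value $2\coth x$ is smaller than $\nu_{dir}$ at every rate. As $T/\tau\to0$, it behaves as $2\tau/(MT)$, whereas $\nu_{dir}\sim8\tau/T$. The noise variance is then reduced by a factor $4M$.

We first present the two detectors, which give the upper bounds, and then prove the lower bounds.

\subsection{Ladder detector}

\subsubsection{Circuit}
Take $M=1$ and an odd $d\ge3$. Let $\omega_0=\pi/x$, which corresponds to the frequency $f_{rep}/2$. Define $\varphi>0$ and $\vartheta_j$ by
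\begin{equation}
\omega_0\sinh\varphi=\sin\frac{\pi}{2d},\qquad \vartheta_j=\frac{(2j-1)\pi}{2d},
\label{eq:phi}
\end{equation}
and set
\begin{equation}
P(s)=\prod_{j=1}^d\left[s-i\omega_0\cos(\vartheta_j-i\varphi)\right].
\end{equation}
This is the denominator of a Chebyshev filter. It is real, its roots lie in the left half plane, and $|P(i\omega)|^2$ is proportional to $W(\omega/\omega_0)$, where
\begin{equation}
W(y)=\mathcal T_d(y)^2+\sinh^2(d\varphi)
\end{equation}
and $\mathcal T_d$ is the Chebyshev polynomial. Since $\sum_j\sin\vartheta_j=1/\sin(\pi/2d)$, Eq.~\eqref{eq:phi} makes the coefficient of $s^{d-1}$ equal to one.

The odd part $P_d$ and the even part $P_{d-1}$ of $P$ are thus both monic. By the Routh--Hurwitz criterion, successive division gives monic polynomials $P_j$ of degree $j$ with
\begin{equation}
P_{j+1}=sP_j+\kappa_j^2P_{j-1},\qquad\kappa_j>0 .
\end{equation}
Let $J$ be the antisymmetric tridiagonal matrix with $J_{j+1,j}=\kappa_j$, let $R=0$, and let $a$ and $b$ be the first and last basis vectors. The $P_j$ are the leading principal minors of $s-J$. Hence $\det(s-J+bb^\T)=P(s)$, and
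\begin{equation}
H(s)=b^\T(s-J+bb^\T)^{-1}a=\frac{\kappa_1\cdots\kappa_{d-1}}{P(s)} .
\end{equation}

Physically, this is a ladder of alternating shunt capacitors and series inductors. Element $d$ is $C_A$, and the values of elements $j$ and $j+1$ have product $\tau^2/\kappa_j^2$. Element 1 is $C_D$, seen through a transformer. For $d=3$ there is a single inductor, and the values are
\begin{equation}
L=\frac{8\tau^2}{3(1+\omega_0^2)\,C_A},\qquad C_1=\frac{3(1+\omega_0^2)}{1+3\omega_0^2}\,C_A .
\label{eq:elements}
\end{equation}

\subsubsection{Noise}
Apply the feedback drive $-by$, which terminates the ladder in an electronically cooled resistance $e_n/i_n$ \cite{Radeka1988}. The quantity $Z=b^\T(i\omega-J)^{-1}b$ is purely imaginary, so the stationary noise $(Z\xi+v)/(1+Z)$ of the record is unit white noise. Up to a decaying initial transient,
\begin{equation}
y(t)=\sum_kq_k\,h(t-t_k)+\text{unit white noise},
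\end{equation}
where $h$ is the impulse response of $H$. Along the free closed-loop motion, $|z|^2$ decreases at the rate $2(b^\T z)^2$. Starting from $z=a$ gives
\begin{equation}
\int_0^\infty h^2\,dt=\int_{-\infty}^{\infty}|H(i\omega)|^2\frac{d\omega}{2\pi}=\frac12 .
\label{eq:norm}
\end{equation}

We estimate the $q_k$ by least squares, which is the zero-forcing equalizer of communication theory \cite{Proakis2008}. The error covariance is the inverse of the Gram matrix of the functions $h(t-t_k)$. That matrix is a finite section of the Toeplitz operator with symbol
\begin{equation}
S(\Omega)=\frac1x\sum_{l\in\mathbb Z}\left|H\!\left(i\frac{\Omega+2\pi l}{x}\right)\right|^2,
\end{equation}
which is bounded away from zero. The inverse of a section of a positive operator is at most the section of its inverse, so each variance is at most the mean of $1/S$. If the record extends $\sqrt N$ periods beyond each end of the train, the transient and the truncation of $h$ give corrections that vanish exponentially in $\sqrt N$.

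Keeping only $l=0$ and normalizing $H$ by Eq.~\eqref{eq:norm}, we get
\begin{equation}
\nu\le\frac{x^2}{2\pi}\int_{-\omega_0}^{\omega_0}\frac{d\omega}{|H(i\omega)|^2}
=\frac12\int_{-1}^1W\,dy\int_{-\infty}^\infty\frac{dy}{W}.
\end{equation}
The first integral on the right is $\cosh(2d\varphi)-1/(4d^2-1)$. For the second, we write $W(\cos\vartheta)=[\cosh(2d\varphi)+\cos(2d\vartheta)]/2$. The poles of $1/W$ in the upper half plane are $\cos(\vartheta_j-i\varphi)$, with residues $\sin(\vartheta_j-i\varphi)/[i\,d\sinh(2d\varphi)]$. The numerators sum to $\cosh\varphi/\sin(\pi/2d)$. Therefore
\begin{equation}
\nu\le\frac{\pi\cosh\varphi}{d\,\sin(\pi/2d)}\;\frac{\cosh(2d\varphi)-(4d^2-1)^{-1}}{\sinh(2d\varphi)} .
\label{eq:ladder}
\end{equation}
As $d\to\infty$, Eq.~\eqref{eq:phi} gives $2d\varphi\to x$, and the right-hand side tends to $2\coth x$.

Most of the gain comes with the first inductor. For $d=3$ and $x\to0$, Eq.~\eqref{eq:ladder} exceeds $2\coth x$ by the factor $(\pi/3)^2\times34/35\approx1.065$, or 0.3~dB.

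\subsection{Switched detector}
For any $M$, take one coordinate $z_0$ for the photodiodes, one coordinate $z_m$ for each amplifier, and one coordinate $z_L$ for an inductor. The vectors $a$ and $b_m$ are the corresponding basis vectors.

Just after pulse $k$, the inductor connects the photodiodes to amplifier $m\equiv k \pmod M$, through a transformer that equalizes their capacitances:
\begin{equation}
\dot z_0=-\kappa z_L,\quad \dot z_m=\kappa z_L,\quad \dot z_L=\kappa(z_0-z_m).
\end{equation}
After a time $\delta=\pi/(\sqrt2\kappa)$, the values $z_0$ and $z_m$ have been exchanged and $z_L$ has changed sign. The inductor is then short-circuited and disconnected. Until the next pulse, a resistor damps $z_0$ by a factor $r\in(0,1]$, where $r=1$ means that there is no resistor.

We specify the readout of pulse $k$ by its function $p$. Let $m'$ be the amplifier used for pulse $k-1$.
\begin{enumerate}
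\item During the time $x-\delta$ that precedes $t_{k-1}$, $p$ rises along a half cusp from $0$ to $rb_{m'}$. This contributes $r^2\coth(x-\delta)$ to Eq.~\eqref{eq:cost}.
\item With $w=0$, the exchange carries $p$ to $ra$. By Eq.~\eqref{eq:adjoint}, $p$ then grows to $a$ at time $t_k$. The resistor contributes $\theta(1-r^2)$.
\item The next exchange carries $p$ to $b_m$. From there, $p$ falls to zero along a half cusp before amplifier $m$ is switched again. This contributes $\coth(x-\delta)$.
\end{enumerate}
The two exchanges contribute $O(\delta)$. At every pulse time other than $t_k$, $p$ is orthogonal to $a$, so Eq.~\eqref{eq:zf} holds exactly. The switching runs for $M+1$ additional periods on each side of the train. As $\delta\to0$,
\begin{equation}
\nu\to(1+r^2)\coth x+(1-r^2)\,\theta .
\end{equation}
Choosing $r=1$ or $r\to0$ proves $\nu_{opt}\le\nu_*$.

\subsection{Lower bound for all passive front ends}
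To measure a step in the photodiode voltage, one must know that voltage both before and after the step. We show that every pulse uses up information of these two kinds, and that each amplifier supplies it at a bounded rate. We take $|a|=1$, since a shorter $a$ multiplies every $\nu_k$ by $|a|^{-2}$.

\subsubsection{Information from the past and from the future}
Following the two-filter method of smoothing theory \cite{Fraser1969}, we define symmetric matrices $X$ and $Y$. Between pulses,
\begin{align}
\dot X&=-XA-A^\T X-XDX+B,\label{eq:X}\\
\dot Y&=-YA-A^\T Y+YDY-B.\label{eq:Y}
\end{align}
We integrate $X$ forward from $X(0)=\openone/\theta_0$, and $Y$ backward from $Y(t_f)=0$. With superscripts $\pm$ for the limits at $t_k^\pm$, the jumps are
\begin{align}
X^+&=X^--\frac{X^-aa^\T X^-}{\chi_k},&\chi_k&=a^\T X^-a,\label{eq:jumpX}\\
Y^-&=Y^+-\frac{Y^+aa^\T Y^+}{\lambda_k},&\lambda_k&=a^\T Y^+a .\label{eq:jumpY}
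\end{align}
These standard Riccati equations have global positive semidefinite solutions. The jumps preserve positivity, by the Cauchy--Schwarz inequality.

\medskip
\noindent\textbf{Lemma 1.} \textit{For every crosstalk-free readout, $\chi_k$ and $\lambda_k$ are positive, and}
\begin{equation}
\nu_k\ge\frac1{\chi_k}+\frac1{\lambda_k}.
\end{equation}

\noindent\textit{Proof.} Fix a real $s$. Solve $\dot\zeta=(A+DX)\zeta$ backward from $\zeta(t_k)=sa$, with jumps $\zeta^-=\zeta^+-a\,(a^\T X^-\zeta^+)/\chi_j$ at the earlier pulses $t_j$. By Eqs.~\eqref{eq:zf} and \eqref{eq:jumpX}, $\Phi=2\zeta^\T p-\zeta^\T X\zeta$ is continuous across these pulses. Between them, Eqs.~\eqref{eq:adjoint} and \eqref{eq:X} give
\begin{align}
\dot\Phi={}&|w|^2+p^\T Dp-\sum_m(w_m+b_m^\T\zeta)^2\nonumber\\
&-(p-X\zeta)^\T D(p-X\zeta).
\end{align}
Moreover, $\Phi(0)\le\theta_0|p(0)|^2$. The part of Eq.~\eqref{eq:cost} that precedes $t_k$ is therefore at least $\Phi(t_k^-)=2s-s^2\chi_k$. As $s$ is arbitrary, $\chi_k>0$, and this part is at least $1/\chi_k$. Only $\chi_1,\dots,\chi_{k-1}$ were assumed positive, so the construction is well defined by induction.

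For $t>t_k$, solve $\dot\zeta=(A-DY)\zeta$ forward from $sa$, with jumps $\zeta^+=\zeta^--a\,(a^\T Y^+\zeta^-)/\lambda_j$. Now $\Phi=2\zeta^\T p-\zeta^\T Y\zeta$ is continuous, vanishes at $t_f$, and obeys
\begin{align}
-\dot\Phi={}&|w|^2+p^\T Dp-\sum_m(w_m-b_m^\T\zeta)^2\nonumber\\
&-(p-Y\zeta)^\T D(p-Y\zeta).
\end{align}
In the same way, $\lambda_k>0$, and the rest of Eq.~\eqref{eq:cost} is at least $1/\lambda_k$. \hfill$\square$

\medskip
We also need upper bounds on $X$ and $Y$. For a constant $\gamma$, the matrix $V=\gamma\openone-X$ obeys
\begin{align}
\dot V={}&GV+VG^\T+VDV\nonumber\\
&+2\gamma(\theta\gamma-1)R+(\gamma^2-1)B,
\end{align}
with $G=-A^\T-\gamma D$. For $\gamma=\max(1,1/\theta)$, the last three terms are positive semidefinite. Since $V(0)>0$ and the jumps only increase $V$, it stays positive definite. The same calculation applies to $Y$ in reversed time, with $\theta\gamma+1$ in place of $\theta\gamma-1$, so $\gamma=1$ is always allowed. Thus
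\begin{equation}
0\le X<\max(1,1/\theta)\,\openone,\qquad 0\le Y<\openone .
\label{eq:range}
\end{equation}

Finally, let $K=X+Y$. Between pulses, $\dot K=G'K+KG'^\T$ with $G'=-A^\T+(Y-X)D/2$. Liouville's formula gives
\begin{equation}
\frac{d}{dt}\ln\det K=2\tr R+\tr[D(Y-X)].
\label{eq:detflow}
\end{equation}
At a pulse, $K_0=X^++Y^-$ annihilates $a$. For any vector $\ell$, the determinant of $K_0+\ell\ell^\T$ is then $(a^\T\ell)^2$ times the determinant of $K_0$ restricted to $a^\perp$. Both $K^-$ and $K^+$ have this form, with $(a^\T\ell)^2=\chi_k$ and $\lambda_k$ respectively. Hence
\begin{equation}
\det K^+=\frac{\lambda_k}{\chi_k}\det K^- .
\label{eq:detjump}
\end{equation}
Since $K(0)>0$, the matrix $K$ is never singular.

\subsubsection{Supply between pulses}
Assume for now that $\theta>1$, so that all eigenvalues of $X$ and $Y$ lie in $[0,1)$. We measure the stored information by
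\begin{equation}
\Psi=\tr f(X)-\tr g(Y)-c\ln\det K,
\end{equation}
where $f(0)=g(0)=0$. We shall choose constants with
\begin{equation}
0\le c\le\alpha,\qquad cu\le1,
\label{eq:const}
\end{equation}
and a function $f$ such that, on $[0,1)$,
\begin{gather}
0\le f'(s)\le F(s):=\frac{\alpha-cs}{1-s^2},\label{eq:F1}\\
[sf'(s)-c](1-\theta s)\le0 .\label{eq:F2}
\end{gather}
The function $g$ is defined by
\begin{equation}
g'(s)=\frac{\beta+cs}{1-s^2},\qquad g'(u)=\mu_g:=\frac{1-cu}{u^2},
\label{eq:g}
\end{equation}
where the second relation fixes $\beta$. Since $\mu_g\ge0$, we have $\beta\ge-c$, and so $\alpha+\beta\ge0$.

The lossless coupling $J$ enters Eqs.~\eqref{eq:X} and \eqref{eq:Y} only through commutators, so it drops out of the traces. This is why switching cannot help. With Eq.~\eqref{eq:detflow},
\begin{align}
\dot\Psi={}&\tr B\left[f'(X)(1-X^2)+cX\right]\nonumber\\
&+\tr B\left[g'(Y)(1-Y^2)-cY\right]\nonumber\\
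&+2\tr R\,[Xf'(X)-c](1-\theta X)\nonumber\\
&-2\tr R\,Y\left[g'(Y)(1+\theta Y)+c\theta\right].
\end{align}
The first line is at most $\alpha\tr B$, and the second equals $\beta\tr B$. The third is nonpositive by Eq.~\eqref{eq:F2}. So is the fourth, because
\begin{align}
(1-s^2)\left[g'(s)(1+\theta s)+c\theta\right]&=\beta(1+\theta s)+c(s+\theta)\nonumber\\
&\ge c(\theta-1)(1-s)\ge0 .
\end{align}
We conclude that
\begin{equation}
\dot\Psi\le(\alpha+\beta)M .
\label{eq:supply}
\end{equation}

The ends of the record contribute a bounded amount. Indeed, $f\ge0$, and $g'\ge-c$ implies $g\ge-c$. Also $K(0)\ge\openone/\theta_0$ and $K(t_f)<\openone$. Hence
\begin{equation}
\Psi(0)-\Psi(t_f)\le\Delta:=d\left[f(1/\theta_0)+c+c\ln\theta_0\right].
\label{eq:ends}
\end{equation}

\subsubsection{Cost of one pulse}

\noindent\textbf{Lemma 2.} \textit{Let $\psi(0)=0$ and $\mu\ge0$, and suppose that $\psi'\le\mu$ on $(0,s_0)$ and $\psi'\ge\mu$ on $(s_0,1)$. Let $0\le U<\openone$, $\chi=a^\T Ua>0$ and $U_0=U-Uaa^\T U/\chi$. Then}
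\begin{equation}
\tr\psi(U)-\tr\psi(U_0)\ge\psi(s_0)+\mu(\chi-s_0).
\end{equation}

\noindent\textit{Proof.} The matrix $U-U_0$ is positive and of rank one, and $U_0\ge0$, so the eigenvalues of $U$ and $U_0$ interlace in $[0,1)$. The left-hand side is thus $\int_\Sigma\psi'$, where $\Sigma$ is a union of non-overlapping intervals of total length
\begin{equation}
|\Sigma|=\tr(U-U_0)=|Ua|^2/\chi\ge\chi .
\end{equation}
The sign of $\psi'-\mu$ implies $\int_\Sigma(\psi'-\mu)\ge\int_0^{s_0}(\psi'-\mu)$. Adding $\mu|\Sigma|\ge\mu\chi$ gives the claim. \hfill$\square$

\medskip
The lemma applies to $g$ at the point $u$ with slope $\mu_g$, because $g'(s)-\mu_g$ has the sign of the increasing function $\beta+cs-\mu_g(1-s^2)$. For $f$, we require a point $s_0$ such that, with $\mu_f=(1+cs_0)/s_0^2$,
\begin{gather}
f'\le\mu_f\ \text{on }(0,s_0),\qquad f'\ge\mu_f\ \text{on }(s_0,1),\label{eq:F3}\\
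f(s_0)+g(u)+c\ln(u/s_0)=(\alpha+\beta)x .\label{eq:F4}
\end{gather}
The two lemmas and Eq.~\eqref{eq:detjump} give
\begin{align}
\nu_k+\Psi^--\Psi^+\ge{}&\frac1{\chi_k}-c\ln\chi_k+f(s_0)+\mu_f(\chi_k-s_0)\nonumber\\
+{}&\frac1{\lambda_k}+c\ln\lambda_k+g(u)+\mu_g(\lambda_k-u).
\label{eq:twolines}
\end{align}
The derivatives of the two lines have the signs of $\mu_f\chi_k^2-c\chi_k-1$ and $\mu_g\lambda_k^2+c\lambda_k-1$. Each changes sign once on the positive axis, from negative to positive, at $\chi_k=s_0$ and $\lambda_k=u$. Evaluating at these minima and using Eq.~\eqref{eq:F4},
\begin{equation}
\nu_k+\Psi^--\Psi^+\ge\frac1{s_0}+\frac1u+(\alpha+\beta)x .
\end{equation}
We sum over $k$ and use Eqs.~\eqref{eq:supply} and \eqref{eq:ends}:
\begin{equation}
\sum_{k=1}^N\nu_k\ge N\left(\frac1{s_0}+\frac1u\right)-(\alpha+\beta)(Mt_f-Nx)-\Delta .
\label{eq:finiteN}
\end{equation}
Since $Mt_f=Nx+o(N)$, this proves $\nu\ge1/s_0+\coth x$.

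It remains to choose $f$. To check Eq.~\eqref{eq:F4}, we use the identity
\begin{equation}
\int_0^uF(s)\,ds+g(u)=\int_0^u\frac{\alpha+\beta}{1-s^2}\,ds=(\alpha+\beta)x .
\label{eq:identity}
\end{equation}

\subsubsection{Warm network: case (a)}
Here $\theta u>1$. Take
\begin{equation}
s_0=u,\quad c=\frac{1-u^2}{u(\theta u-1)},\quad\alpha=\theta c,\quad f'=F .
\end{equation}
The condition $cu\le1$ is exactly the hypothesis of case (a). Equation~\eqref{eq:F1} is immediate. The left-hand side of Eq.~\eqref{eq:F2} is $-c(1-\theta s)^2/(1-s^2)\le0$. Equation~\eqref{eq:F4} is Eq.~\eqref{eq:identity}.

For Eq.~\eqref{eq:F3}, the choice of $c$ gives $F(u)=\mu_f$. The difference $F(s)-\mu_f$ has the sign of the convex quadratic $\alpha-cs-\mu_f(1-s^2)$. This quadratic vanishes at $u$. It is negative at $0$, because $u>1/\theta$ implies $\mu_f=\alpha(1-u/\theta)/(1-u^2)>\alpha$. It is therefore negative on $(0,u)$ and positive on $(u,1)$. Hence $\nu\ge2\coth x$.

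\subsubsection{Cold network: case (b)}
The hypothesis implies $\theta u<1$. For $\theta>1$, take
\begin{equation}
s_0=\frac1\theta,\qquad\alpha=\frac{\theta^2-1}{1-\theta u},\qquad c=\alpha u .
\end{equation}
The condition $cu\le1$ is exactly the hypothesis of case (b). Let $f'(s)=c/s$ for $u<s<1/\theta$, and $f'=F$ elsewhere. Equations~\eqref{eq:F1} and \eqref{eq:F2} follow from
\begin{equation}
sF(s)-c=\frac{\alpha(s-u)}{1-s^2}.
\end{equation}
Equation~\eqref{eq:F4} follows from Eq.~\eqref{eq:identity}, since $f(s_0)=f(u)+c\ln(s_0/u)$.

For Eq.~\eqref{eq:F3}, we have $\mu_f=\theta^2+c\theta=\alpha+1$ and
\begin{equation}
F(s)-\alpha=\frac{\alpha s(s-u)}{1-s^2}.
\end{equation}
This expression is nonpositive for $s\le u$, increases for $s>u$, and equals one at $s=1/\theta$. Thus $f'\le\alpha$ below $s_0$, and $f'\ge\alpha+1$ above it.

The function $f'$ jumps at $s_0$. To justify Eq.~\eqref{eq:supply}, replace $f'$ on $(s_0,s_0+\epsilon)$ by a continuous interpolation lying between $c/s$ and $F$. This preserves Eqs.~\eqref{eq:F1} and \eqref{eq:F2}. Integrate Eq.~\eqref{eq:supply} between successive pulses and let $\epsilon\to0$. Only this integrated form is used in Eq.~\eqref{eq:finiteN}, so $\nu\ge\theta+\coth x$.

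For $\theta\le1$, take $f=0$ and $\alpha=c=0$. Then $\Psi=-\tr g(Y)$ does not involve $X$, and Eqs.~\eqref{eq:supply} and \eqref{eq:ends} still hold. The first line of Eq.~\eqref{eq:twolines} is replaced by $1/\chi_k$, which is at least $\theta$ by Eq.~\eqref{eq:range}. Since $g(u)=\beta x$, we again obtain $\nu\ge\theta+\coth x$.

\subsubsection{Crossover: case (c)}
The remaining parameters satisfy $1/2<\theta u<2$. For a fixed network and fixed weights, Eq.~\eqref{eq:zf} does not depend on $\theta$, and Eq.~\eqref{eq:cost} is affine in $\theta$. We may therefore interpolate the bound~\eqref{eq:finiteN} linearly between $\theta u=1/2$, where it gives $u\nu\ge3/2$, and $\theta u=2$, where it gives $u\nu\ge2$. The result is
\begin{equation}
u\nu\ge\frac{4+\theta u}{3}\ge\frac56\left[1+\min(1,\theta u)\right]=\frac56\,u\nu_* .
\end{equation}
This completes the proof of the theorem. \hfill$\square$

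\subsection{Clearance with existing components}
Table~\ref{tab:snc} evaluates the formulas above for two sets of parameters. We use $\Theta=300$~K and $I_0=3.8$~mA, which corresponds to the 4~mW and 0.95~A/W of the telecom detector in Ref.~\cite{Kouadou2025}.

Set A is a nominal description of that detector. It uses $e_n=0.9$~nV$/\sqrt{\mathrm{Hz}}$ and $C_A=1.1$~pF for the OPA856 \cite{OPA856,Kouadou2025}, and we assume $i_n=2.5$~pA$/\sqrt{\mathrm{Hz}}$ and $C_D=3$~pF. Then $\tau=0.40$~ns and $\theta=3.7$. Case (a) applies up to 4.8~GHz.

Set B contains the values fitted to an OPA847 detector in Ref.~\cite{Masalov2017}, including parasitics: $e_n=0.85$~nV$/\sqrt{\mathrm{Hz}}$, $i_n=5.1$~pA$/\sqrt{\mathrm{Hz}}$, $C_A=10$~pF and $C_D=16$~pF. Then $\tau=1.7$~ns and $\theta=1.9$. Case (a) applies up to 0.61~GHz.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Set} & $f_{rep}$ & \textbf{TIA} & \textbf{Direct} & \textbf{Ladder} & \textbf{Limit}\\
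\hline
A & 100 MHz & 25.6 & 29.1 & -- & 29.6\\
A & 1 GHz & 15.0 & 16.3 & 19.0 & 19.5\\
A & 2 GHz & 10.4 & 11.4 & 15.6 & 16.0\\
\hline
B & 150 MHz & 14.6 & 15.5 & 16.8 & 17.7\\
B & 600 MHz & 6.3 & 6.4 & 10.6 & 10.8\\
\hline
\end{tabular}
\caption{Calculated pulse-by-pulse SNC in dB, for one amplifier. TIA: Eq.~\eqref{eq:tia} with $R_F=1.2$~k$\Omega$. Direct: Eq.~\eqref{eq:direct}. Ladder: value guaranteed by Eq.~\eqref{eq:ladder} with one inductor, omitted in the first row, where $x\approx25$ and a higher order is needed for that bound to be useful. Limit: Eq.~\eqref{eq:sncmax}.}
\label{tab:snc}
\end{center}
\end{table}

For set B at 150~MHz, Eq.~\eqref{eq:elements} gives $L=0.46~\mu$H and $C_1=17$~pF. This is so close to $C_D$ that a 1-pF capacitor can replace the transformer, at a cost of 0.3~dB.

The ladder also filters the residual common-mode line at $f_{rep}$, which Ref.~\cite{Kouadou2025} identifies as a source of saturation. Relative to low frequencies, its power response at $f_{rep}$ is $W(0)/W(2)$, or $-19$~dB in this example.

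\section{Discussion}
Equation~\eqref{eq:sncmax} gives the best trade-off between clearance and repetition rate that given photodiodes and amplifiers allow. At fixed optical power, $\mathrm{SNC}_{max}-1$ falls as $1/f_{rep}$ up to a rate of about $M/\tau$, and as $1/f_{rep}^2$ beyond it. Far below $1/\tau$, a well-matched direct connection is nearly optimal, and no more elaborate passive circuit can gain much. Near $1/\tau$, one inductor gains about 4~dB and comes close to the limit. The electrical response need not end before the next pulse arrives, since the band below $f_{rep}/2$ suffices to approach the optimum. With one amplifier in case (a), switches, gyrators and resets offer no advantage over the static ladder.

These are results about a noise model, and we report no measurement. The entries of Table~\ref{tab:snc} should be compared with one another, not with measured clearances. The constructions assume ideal reactive components and switches, linear operation and noiseless later stages. Set A also extrapolates white noise to gigahertz frequencies, where the carrier transit in the photodiodes can matter as well \cite{Serikawa2018}. Additional independent noise leaves the lower bound valid but may put it out of reach. In both detectors the electronic noise of neighboring outputs can be correlated. Its covariance does not depend on the optical state and can be calibrated in the dark.

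The exact optimum inside the crossover (c) remains open, with a gap of at most 0.8~dB. Correlated amplifier noise, switching that depends on the record, and parametric gain ahead of the amplifiers lie outside the model.

\end{document}
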